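\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\wt}{\widetilde}

\title[Hyperbolic Hilbert geometries and optimal regularity]{Hyperbolic Hilbert geometries and optimal boundary regularity for Anosov groups}
\author{Claude}
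\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel proved that a projective Anosov group preserving a properly convex domain acts convex cocompactly on a strictly convex domain with $C^1$ boundary. We show that this domain can be chosen Gromov hyperbolic, with H\"older exponents of convexity and of smoothness that no other invariant domain can improve. We compute these exponents from the eigenvalues of the group. The result is a special case of an equivariant extension theorem for Morse subsets of the symmetric space, which characterizes the subgroups of $\PGL(\RR^n)$ preserving a Gromov hyperbolic Hilbert geometry. We also determine the optimal exponents for an arbitrary group preserving a properly convex domain.
\end{abstract}

\maketitle

\section{Introduction}

A convex cocompact subgroup of $\PO(n-1,1)$ preserves an ellipsoid in $\PP(\RR^n)$. The ellipsoid has a smooth, strongly convex boundary, and its Hilbert metric is the hyperbolic metric. In higher rank, the role of convex cocompact groups is played by the Anosov groups of Labourie \cite{L} and Guichard--Wienhard \cite{GW}. Danciger--Gu\'eritaud--Kassel \cite{DGK} found a substitute for the ellipsoid in this setting, namely an invariant strictly convex domain with $C^1$ boundary. Closely related results were obtained independently by Zimmer \cite{Z}.

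Much more is known when the group acts cocompactly on the whole domain. Benoist \cite{B2} showed that the Hilbert metric is then Gromov hyperbolic and that the boundary is of class $C^{1,\theta}$ for some $\theta>0$, and Guichard \cite{G} computed the supremum of such~$\theta$. In that case the domain is imposed by the group. In general there are many invariant domains, of very different regularity, and the problem is to find the best one. We solve this problem for Anosov groups, and then consider groups which need not be Anosov, finitely generated, or discrete.

\subsection{Optimal domains for Anosov groups}

Throughout, $V=\RR^n$ with $n\geq 3$, and a \emph{domain} is a nonempty properly convex open subset $\Omega$ of $\PP(V)$. We write $d_\Omega$ for its Hilbert metric. For $g\in\PGL(V)$, we denote by $\mu_1(g)\geq\dots\geq\mu_n(g)$ and $\lambda_1(g)\geq\dots\geq\lambda_n(g)$ the logarithms of the singular values and of the moduli of the eigenvalues of a lift of $g$ to $\SL^\pm(V)$.

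We call a subgroup $\Gamma$ of $\PGL(V)$ \emph{$P_1$-Anosov} if it is word hyperbolic and its inclusion is a $P_1$-Anosov representation. Equivalently \cite{KLP,BPS}, $\Gamma$ is finitely generated and $\mu_1-\mu_2$ grows at least linearly with word length. We denote by $\Lambda_\Gamma\subset\PP(V)$ and $\Lambda_\Gamma^*\subset\PP(V^*)$ the proximal limit sets. An infinite discrete group is \emph{strongly convex cocompact} if it preserves a strictly convex domain with $C^1$ boundary and acts cocompactly on a nonempty closed convex subset of it. This notion comes from Crampon--Marquis \cite{CM}. Our starting point is the following.

\begin{fact}[{\cite[Th.\,1.4]{DGK}}]\label{fact:DGK}
Let $\Gamma\subset\PGL(V)$ be an infinite discrete group preserving a connected component of $\PP(V)\smallsetminus\bigcup_{H\in\Lambda_\Gamma^*}H$. Then $\Gamma$ is strongly convex cocompact if and only if it is $P_1$-Anosov.
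\end{fact}

The assumption holds as soon as $\Gamma$ preserves some domain. We measure strict convexity in the usual way.

\begin{definition}
Let $\beta\geq 2$. A domain $\Omega$ is \emph{$\beta$-convex} if, in an affine chart where $\Omega$ is bounded, there exists $c>0$ such that $\mathrm{dist}(\frac{x+y}{2},\partial\Omega)\geq c\,|x-y|^\beta$ for all $x,y\in\Omega$.
\end{definition}

By Legendre duality, the dual domain $\Omega^*$ is $\beta$-convex if and only if $\partial\Omega$ is of class $C^{1,1/(\beta-1)}$ (see \cite{B2,G}). Our first theorem is a sharp form of Fact~\ref{fact:DGK}.

\begin{theorem}\label{thm:Anosov}
Let $\Gamma\subset\PGL(V)$ be an infinite $P_1$-Anosov group preserving a connected component of $\PP(V)\smallsetminus\bigcup_{H\in\Lambda_\Gamma^*}H$. Then $\Gamma$ acts strongly convex cocompactly on a domain $\Omega$ with the following properties.
\begin{enumerate}
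\item The whole metric space $(\Omega,d_\Omega)$ is Gromov hyperbolic.
\item The hypersurface $\partial\Omega\smallsetminus\Lambda_\Gamma$ is $C^\infty$, with positive definite second fundamental form.
\item For any $\beta\geq 2$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the function $(\mu_1-\mu_n)-\beta(\mu_1-\mu_2)$ is bounded above on $\Gamma$;
\item $\Gamma$ preserves some $\beta$-convex domain;
\item $\Gamma$ preserves some domain with boundary of class $C^{1,1/(\beta-1)}$;
\item $\Omega$ is $\beta$-convex and $\partial\Omega$ is of class $C^{1,1/(\beta-1)}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus a single domain realizes all the exponents of convexity and of smoothness that any invariant domain can have, endpoints included. The critical exponent is spectral.

\begin{corollary}\label{cor:eigen}
In the setting of Theorem~\ref{thm:Anosov}, let
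$$\beta_\Gamma:=\sup_\gamma\ \frac{(\lambda_1-\lambda_n)(\gamma)}{(\lambda_1-\lambda_2)(\gamma)}\in[2,+\infty),$$
where $\gamma$ ranges over the elements of infinite order. Conditions (i)--(iv) hold for $\beta>\beta_\Gamma$ and fail for $\beta<\beta_\Gamma$. They hold for $\beta=\beta_\Gamma$ if $\Gamma$ acts semisimply, for instance irreducibly.
\end{corollary}

\begin{examples}
(a) Let $n$ be odd and let $\Gamma$ be a Hitchin subgroup of $\PGL(V)$. It is irreducible, and strongly convex cocompact by \cite[Prop.\,1.7]{DGK}. The best regularity of an invariant domain is therefore exactly $C^{1,1/(\beta_\Gamma-1)}$. On the Fuchsian locus this is $C^{1,1/(n-2)}$.

(b) Let $n=4$ and let $\Gamma$ be generated by $\mathrm{diag}(2,J,1/2)$, where $J$ is a unipotent Jordan block of size~$2$. Then $\beta_\Gamma=2$, but (i) fails for $\beta=2$. So the last assertion of Corollary~\ref{cor:eigen} needs semisimplicity.
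\end{examples}

\begin{remarks}
(a) The Gromov hyperbolicity of the convex hull of $\Lambda_\Gamma$ is due to Crampon--Marquis \cite{CM}. Glorieux--Monclair--Tholozan \cite[Def.\,2.43]{GMT} include the hyperbolicity of the whole domain in their definition of strong convex cocompactness. By Theorem~\ref{thm:Anosov}, this gives the same class of groups.

(b) For torsion-free $\Gamma$, property (2) on its own follows from Fact~\ref{fact:DGK} and the smoothing of Cooper--Long--Tillmann \cite[Prop.\,8.3]{CLT}.

(c) When $\Gamma$ divides $\Omega$, the formula for the critical exponent is Guichard's \cite{G}. Analogous formulas were found by Zhang--Zimmer \cite{ZZ} for limit sets which are submanifolds, and by Tsouvalas \cite{T} for boundary maps. These results concern objects determined by the group, whereas here the optimal object has to be constructed.
\end{remarks}

\subsection{Morse subsets and Gromov hyperbolic domains}

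Theorem~\ref{thm:Anosov} comes from a statement in which no group is needed. Let $X=\PGL(V)/\PO(n)$, with basepoint $x_0$. We say that $Y\subset X$ is \emph{$\beta$-regular} if $(\mu_1-\mu_n)-\beta(\mu_1-\mu_2)$ is bounded above on the set of all $g^{-1}g'$ with $gx_0,g'x_0\in Y$.

\begin{definition}\label{def:Morse}
A nonempty closed subset $Y$ of $X$ is \emph{Morse} if it is $\beta$-regular for some $\beta$ and if, with uniform constants, any two points of $Y$ are joined by a quasi-geodesic sequence in $Y$ and any point of $Y$ lies on a biinfinite one.
\end{definition}

By Kapovich--Leeb--Porti \cite{KLP}, such a set is Gromov hyperbolic and has limit sets $\Lambda_Y\subset\PP(V)$ and $\Lambda_Y^*\subset\PP(V^*)$ (see Fact~\ref{fact:KLP}). Orbits of infinite $P_1$-Anosov groups are examples. On the other hand, any domain $\Omega$ has a canonical quasi-isometric embedding $j_\Omega:\Omega\to X$, recalled in Section~\ref{subsec:domains}.

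\begin{theorem}\label{thm:Morse}
Let $Y\subset X$ be Morse, and let $\OO$ be a connected component of $\PP(V)\smallsetminus\bigcup_{H\in\Lambda_Y^*}H$ whose closure contains $\Lambda_Y$. There is a domain $\Omega$, invariant under the stabilizer of $(Y,\OO)$ in $\PGL(V)$, such that:
\begin{enumerate}
\item $(\Omega,d_\Omega)$ is Gromov hyperbolic;
\item $\Lambda_Y\subset\partial\Omega$, and $\partial\Omega\smallsetminus\Lambda_Y$ is $C^\infty$ with positive definite second fundamental form;
\item the image under $j_\Omega$ of the convex hull of $\Lambda_Y$ in $\Omega$ lies at finite Hausdorff distance from $Y$;
\item for any $\beta\geq2$ such that $Y$ is $\beta$-regular, the set $j_\Omega(\Omega)$ is $\beta$-regular too, and $\Omega$ is $\beta$-convex with boundary of class $C^{1,1/(\beta-1)}$.
\end{enumerate}
Conversely, if $\Omega$ is a Gromov hyperbolic domain, then $Y=j_\Omega(\Omega)$ and $\OO=\Omega$ satisfy the assumptions above.
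\end{theorem}

In particular, \emph{a subgroup of $\PGL(V)$ preserves a Gromov hyperbolic domain if and only if it preserves such a pair $(Y,\OO)$}. The theorem also says that $Y$ extends equivariantly, with no loss in the exponent $\beta$, to a Morse set whose boundary is a sphere of dimension $n-2$.

Here is an application to groups with cusps, in the framework of \cite{KL,ZhZ}. Let $\Gamma\subset\PGL(V)$ be discrete, nonelementary and relatively hyperbolic. It is \emph{relatively $P_1$-Anosov} if $\mu_1-\mu_2$ tends to infinity on $\Gamma$ and the limit flags are pairwise transverse and form an equivariant copy of the Bowditch boundary. A \emph{Gromov model} is a proper geodesic hyperbolic space with a proper isometric action of $\Gamma$, whose boundary is the Bowditch boundary and whose points are uniformly close to geodesic lines. The group is \emph{relatively Morse} if some Gromov model has an equivariant quasi-isometric embedding into $X$ with $\beta$-regular image, for some $\beta$.

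\begin{corollary}\label{cor:relative}
A relatively $P_1$-Anosov group preserving a domain preserves a Gromov hyperbolic domain if and only if it is relatively Morse.
\end{corollary}

Relatively Anosov groups need not be relatively Morse, see Wang \cite{W}. The choice of the domain also matters: Blayac--Marquis \cite{BM} found a group with cusps whose convex core is Gromov hyperbolic in one strictly convex $C^1$ domain and not in another.

\subsection{Optimal exponents for arbitrary groups}

For a general group, we replace condition (i) of Theorem~\ref{thm:Anosov} by an inequality on pairs of elements. For $\gamma,\gamma'\in\SL^\pm(V)$, let $\|\gamma\wedge\gamma'\|$ be the maximum of $|\gamma v\wedge\gamma'v'|$ over unit vectors $v,v'$. Consider the condition that, for some $C>0$,
\begin{equation}\label{eqn:T}
\left(\frac{\|\gamma\wedge\gamma'\|}{\|\gamma\|\,\|\gamma'\|}\right)^{\beta}\leq C\,\frac{\|\gamma^{-1}\gamma'\|}{\|\gamma^{-1}\|\,\|\gamma'\|}\qquad\text{for all }\gamma,\gamma'\in\Gamma.
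\end{equation}
Its restriction to $\gamma=\gamma'$ is condition (i).

\begin{theorem}\label{thm:general}
Let $\Gamma$ be any subgroup of $\PGL(V)$ preserving a domain, and let $\beta\geq2$.
\begin{enumerate}
\item If $\Gamma$ preserves a $\beta$-convex domain, then \eqref{eqn:T} holds.
\item If \eqref{eqn:T} holds, then $\Gamma$ preserves a domain which is $\beta'$-convex for all $\beta'>\beta$.
\end{enumerate}
\end{theorem}

This computes the infimum of the exponents of convexity of invariant domains. Applied to the dual action, it computes the supremum of their H\"older exponents of smoothness. In this generality we do not know whether one can take $\beta'=\beta$, nor whether one domain can serve for both convexity and smoothness.

\subsection{Organization of the paper}

Section~\ref{sec:reminders} contains reminders. In Section~\ref{sec:dictionary} we read the regularity of a domain in the symmetric space. Section~\ref{sec:rounding} contains the main construction, an integral formula which rounds off a convex set. Unlike the smoothing of \cite[\S\,9]{DGK}, it needs no cocompact action, and it comes with uniform estimates. We prove Theorem~\ref{thm:Morse} in Section~\ref{sec:Morse}, Theorem~\ref{thm:Anosov} and the two corollaries in Section~\ref{sec:Anosov}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

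\section{Reminders}\label{sec:reminders}

We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{The symmetric space}

We view $X$ as the set of Euclidean norms $|\cdot|_x$ on $V$ whose unit ball has the standard volume. We use the same symbol for the induced norms on $V^*$ and $\Lambda^2V$. For any norm, $|w\bmod z|$ is the distance from $w$ to the line $\RR z$. We set $\angle_x(v,w)=|v\wedge w|_x/(|v|_x|w|_x)$.

For $x,y\in X$, let $\sigma_1(x,y)\geq\dots\geq\sigma_n(x,y)$ be the singular values of the identity map $(V,|\cdot|_y)\to(V,|\cdot|_x)$. Thus $\sigma_i(x_0,gx_0)=e^{\mu_i(g)}$. Both $\sigma_1$ and $\sigma_1\sigma_2$ are submultiplicative, and $\sigma_1\geq1$. Set
$$\omega(x,y)=\frac{\sigma_2(x,y)}{\sigma_1(x,y)},\qquad \tau(x,y)=\frac{\sigma_n(x,y)}{\sigma_1(x,y)}=\frac1{\sigma_1(x,y)\,\sigma_1(y,x)}.$$
We use the invariant Finsler metric $d_X=-\frac12\log\tau$. Moving $x$ or $y$ by a distance $R$ changes $\omega$ and $\tau$ by a factor at most $e^{2R}$. A family of ordered pairs is \emph{$\beta$-regular} if $\omega^\beta\lesssim\tau$ on it. So $Y$ is $\beta$-regular exactly when $Y\times Y$ is.

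\subsection{Morse subsets}

A Morse set $Y$ is quasi-isometric to a locally finite graph built on a net of $Y$. By geodesics, rays and lines of $Y$ we mean those of this graph. The following is a consequence of the higher-rank Morse lemma \cite[Th.\,1.3 \& 1.4]{KLP}; for (3), see also \cite[Lem.\,2.5 \& A.7]{BPS}.

\begin{fact}\label{fact:KLP}
Let $Y\subset X$ be Morse.
\begin{enumerate}
\item $Y$ is Gromov hyperbolic. There are continuous maps $\eta\mapsto[v_\eta]\in\PP(V)$ and $\eta\mapsto[\varphi_\eta]\in\PP(V^*)$ on $\partial_\infty Y$ such that $\varphi_\eta(v_{\eta'})=0$ if and only if $\eta=\eta'$. Their images are $\Lambda_Y$ and $\Lambda_Y^*$.
\item If $g_kx_0\in Y$ tends to $\eta$, then the accumulation points of $g_k/\|g_k\|$ have image $\RR v_\eta$, and those of $g_k^{-1}/\|g_k^{-1}\|$ have kernel $\ker\varphi_\eta$.
\item If $y'$ lies within distance $R$ of a geodesic of $Y$ from $y$ to $y''$, then $\sigma_1(y,y'')\asymp\sigma_1(y,y')\,\sigma_1(y',y'')$, with constants depending only on $Y$ and~$R$.
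\end{enumerate}
\end{fact}

Write $\langle\eta,\eta'\rangle_y=|\varphi_\eta(v_{\eta'})|/(|\varphi_\eta|_y|v_{\eta'}|_y)$.

\begin{lemma}\label{lem:flags}
Let $Y$ be Morse and $\beta$-regular. The following hold uniformly in $y,y'\in Y$.
\begin{enumerate}
\item If $y'$ lies at bounded distance from a ray from $y$ to $\eta$, then
$$|v_\eta|_y\asymp\sigma_1(y,y')\,|v_\eta|_{y'}\quad\text{and}\quad|\varphi_\eta|_y\asymp\sigma_1(y',y)\,|\varphi_\eta|_{y'}.$$
\item We have $\angle_y(v_\eta,v_{\eta'})^\beta\lesssim\langle\eta,\eta'\rangle_y$ for all $\eta,\eta'$.
\item For each $y$ there exist $\eta_1,\eta_2$ such that $\max_i\langle\eta_i,\eta\rangle_y\gtrsim1$ and $\max_i\langle\eta,\eta_i\rangle_y\gtrsim1$ for all $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_k\to\eta$ and $y'_k\to\eta'$. Fact~\ref{fact:KLP}.(2) gives
$$\frac{|v_\eta|_y}{|v_\eta|_{y'}}=\lim_k\frac{\sigma_1(y,y_k)}{\sigma_1(y',y_k)},\qquad
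\frac{|\varphi_\eta|_y}{|\varphi_\eta|_{y'}}=\lim_k\frac{\sigma_1(y_k,y)}{\sigma_1(y_k,y')},$$
$$\langle\eta,\eta'\rangle_y=\lim_k\frac{\sigma_1(y_k,y'_k)}{\sigma_1(y_k,y)\,\sigma_1(y,y'_k)}.$$
Now (1) follows from Fact~\ref{fact:KLP}.(3). For $\eta\neq\eta'$, let $m\in Y$ be uniformly close to the three sides of the triangle $(y,\eta,\eta')$. Splitting each term of the last limit at $m$ gives $\langle\eta,\eta'\rangle_y\asymp\tau(y,m)$. By (1) we have $\angle_y(v_\eta,v_{\eta'})\lesssim\omega(y,m)$, which proves (2). For (3), let $\eta_1,\eta_2$ be the ends of a line passing uniformly close to $y$. For any $\eta$, the point $y$ is uniformly close to a line from $\eta$ to one of the $\eta_i$, and we may then take $m=y$.
\end{proof}

\subsection{Properly convex domains}\label{subsec:domains}

Let $\Omega$ be a domain and $\wt\Omega\subset V$ a convex cone above it. We always lift automorphisms of $\Omega$ to elements of $\SL^\pm(V)$ preserving $\wt\Omega$. For $z\in\wt\Omega$, the \emph{order norm} at $z$ is
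$$\|w\|_z=\inf\{t>0 \mid tz\pm w\in\wt\Omega\}.$$
It satisfies $\|w\|_z\leq\|z'\|_z\|w\|_{z'}$ and $\|z'\|_z\|z\|_{z'}=e^{2d_\Omega(z,z')}$. A linear form which is nonnegative on $\wt\Omega$ has dual norm equal to its value at $z$.

Let $\wt\Omega^*$ be the cone of linear forms which are positive on $\wt\Omega$, and set
$$F(v)=\Big(\int_{\wt\Omega^*}e^{-\ell(v)}\,\mathrm d\ell\Big)^{-1/n}.$$
By Vinberg \cite{V}, the function $F$ is smooth on $\wt\Omega$, homogeneous of degree one, and $-\log F$ has positive definite Hessian. We identify $\Omega$ with the level set $\{F=1\}$. For $z\in\Omega$, this Hessian is the Euclidean norm
$$|w|_z^2=\mathrm dF_z(w)^2-\mathrm d^2F_z(w,w).$$
The vector $z$ has norm one and is orthogonal to $\ker\mathrm dF_z$. Hence $-\mathrm d^2F_z(w,w)=|w\bmod z|_z^2$, and $F$ is concave. In particular $F$ increases along $\wt\Omega$, so $1\leq\|z'\|_z\leq e^{2d_\Omega(z,z')}$ for $z,z'\in\Omega$. We define $j_\Omega(z)\in X$ to be the norm proportional to $|\cdot|_z$.

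These objects depend continuously and equivariantly on $(\Omega,z)$, and $\PGL(V)$ acts cocompactly on the space of pointed domains by Benz\'ecri \cite{Bz}. This gives the following standard estimates.

\begin{fact}\label{fact:Benzecri}
With constants depending only on $n$, for all $z,z'\in\Omega$:
\begin{itemize}
\item $|\cdot|_z\asymp\|\cdot\|_z$ on $V$, and the unit ball of $|\cdot|_z$ has volume $\asymp1$;
\item $\mathrm dF_z\asymp|\cdot|_z$ on $\wt\Omega$;
\item $d_\Omega(z,z')\asymp|z'-z|_z\asymp|z'\bmod z|_z$ if $d_\Omega(z,z')\leq1$.
\end{itemize}
\end{fact}

\section{Boundary regularity seen in the symmetric space}\label{sec:dictionary}

The link between singular values and the shape of the boundary is classical for groups \cite{B2,G}; see also \cite[Prop.\,10.1]{DGK} and Islam--Weisman \cite{IW}. We need it for arbitrary pairs of points. For a domain $\Omega$, write $\omega_\Omega(z,z')=\omega(j_\Omega(z),j_\Omega(z'))$, and define $\tau_\Omega$ similarly.

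\begin{lemma}\label{lem:dictionary}
With constants depending only on $n$, for all $z,z',z''\in\Omega$:
\begin{enumerate}
\item $\tau_\Omega(z,z')\asymp(\|z'\|_z\|z\|_{z'})^{-1}=e^{-2d_\Omega(z,z')}$;
\item $\omega_\Omega(z,z')\asymp\max\{\|w\bmod z'\|_z \mid \|w\|_{z'}\leq1\}\,/\,\|z'\|_z$;
\item in the chart $\{\mathrm dF_z=1\}$ with the norm $|\cdot|_z$, the distance from $z'$ to $\partial\Omega$ is $\asymp\tau_\Omega(z,z')$, and the longest segment of $\overline\Omega$ with midpoint $z'$ has length $\asymp\omega_\Omega(z,z')$;
\item $\angle_z(z',z'')\lesssim e^{2d_\Omega(z',z'')}\,\omega_\Omega(z,z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the singular values of the identity map $(V,|\cdot|_{z'})\to(V,|\cdot|_z)$. For the order norms, this map has operator norm $\|z'\|_z$. Hence $\sigma_1\asymp\|z'\|_z$, which gives (1). The maximum of $|w\bmod z'|_z$ over $|w|_{z'}\leq1$ is at least $\sigma_2$ by the min-max principle, and at most $\sigma_1\sigma_2/|z'|_z\lesssim\sigma_2$. This gives (2).

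For (3), rescale $z'$ so that it lies in the chart. Its distance to $\partial\wt\Omega$ for $\|\cdot\|_z$ is $\sup\{t\mid z'-tz\in\wt\Omega\}=1/\|z\|_{z'}$, and $\|z'\|_z\asymp1$. The segments with midpoint $z'$ are the $[z'-w,z'+w]$ with $\mathrm dF_z(w)=0$ and $\|w\|_{z'}\leq1$. For such $w$ we have $|w|_z\asymp|w\bmod z'|_z$. Moreover, projecting a vector to $\ker\mathrm dF_z$ along $z'$ at most doubles $\|\cdot\|_{z'}$. So (3) follows from (1) and (2).

For (4), rescale $z''$ so that $\|z'\|_{z''}=1$. Then $\|z''\|_{z'}=e^{2d_\Omega(z',z'')}$ and $\|z''\|_z\geq\|z'\|_z$, and we apply (2).
\end{proof}

For fixed $z$, the proof of (3) works in any affine chart where $\Omega$ is bounded, with constants depending on the chart.

\begin{lemma}\label{lem:adapted}
Let $y\in X$ and $a>0$. Let $z\in\wt\Omega$ and $\psi\in V^*$ have norm one for $y$. Suppose that $\varphi(z)\geq a|\varphi|_y$ for all $\varphi\in\wt\Omega^*$ and $\psi(v)\geq a|v|_y$ for all $v\in\wt\Omega$. Then $d_X(y,j_\Omega([z]))$ is bounded in terms of $a$ and $n$.
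\end{lemma}

\begin{proof}
The first assumption says that $\wt\Omega$ contains the open ball of radius $a$ around $z$, so $\|\cdot\|_z\leq|\cdot|_y/a$. If $z\pm w\in\wt\Omega$, then $a|z\pm w|_y\leq2\psi(z)\leq2$. Hence $|\cdot|_y\leq2\|\cdot\|_z/a$.
\end{proof}

\begin{corollary}\label{cor:dictionary}
Fix $o\in\Omega$ and $\beta\geq2$. Then $\Omega$ is $\beta$-convex if and only if the pairs $(j_\Omega(o),j_\Omega(z))$, for $z\in\Omega$, form a $\beta$-regular family. The boundary $\partial\Omega$ is of class $C^{1,1/(\beta-1)}$ if and only if the pairs $(j_\Omega(z),j_\Omega(o))$ do.
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:dictionary}.(3). The assumptions of Lemma~\ref{lem:adapted} are symmetric under duality, and they hold for the norms in $j_\Omega(\Omega)$ with $a$ depending only on $n$. Hence $j_{\Omega^*}(\Omega^*)$ lies at bounded Hausdorff distance from the set of duals of these norms. Passing to dual norms turns $\sigma_i(x,y)$ into $\sigma_i(y,x)$. So the second assertion is the first one for $\Omega^*$.
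\end{proof}

We can now prove the converse part of Theorem~\ref{thm:Morse}.

\begin{proposition}\label{prop:converse}
If $(\Omega,d_\Omega)$ is Gromov hyperbolic, then $Y=j_\Omega(\Omega)$ is Morse, with $\Lambda_Y=\partial\Omega$ and $\Lambda_Y^*=\partial\Omega^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dictionary}.(1), the map $j_\Omega$ preserves distances up to a bounded error. So $Y$ is closed, and projective lines provide the quasi-geodesics of Definition~\ref{def:Morse}.

By \cite[Prop.\,1.6]{B1}, every domain in the closure of the $\PGL(V)$-orbit of $\Omega$ is strictly convex. It follows that $\omega_\Omega(z,z')\to0$ uniformly as $d_\Omega(z,z')\to+\infty$. Indeed, otherwise Benz\'ecri's theorem and Lemma~\ref{lem:dictionary}.(3) would produce a segment in the boundary of such a limit domain.

Let $z,z',z''$ be aligned in this order. Then $\tau_\Omega$ is multiplicative on this triple, up to a bounded factor. Since $1/\tau$ is a product of two submultiplicative terms, the same holds for $\sigma_1$. As $\sigma_1\sigma_2$ is submultiplicative, we get $\omega_\Omega(z,z'')\lesssim\omega_\Omega(z,z')\,\omega_\Omega(z',z'')$. Cutting segments into pieces of a fixed large length, we see that $\omega_\Omega$ decays exponentially with $d_\Omega$. Thus $Y$ is $\beta$-regular for some $\beta$.

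Finally, fix $o\in\Omega$. The vector $z$ realizes, up to a bounded factor, the norm of the identity map $(V,|\cdot|_z)\to(V,|\cdot|_o)$. By Fact~\ref{fact:KLP}.(2), if $j_\Omega(z_k)\to\eta$ then $z_k\to[v_\eta]$. Hence $\Lambda_Y=\partial\Omega$, and dually $\Lambda_Y^*=\partial\Omega^*$.
\end{proof}

\section{Rounding off a convex set}\label{sec:rounding}

In this section we fix an ambient domain $\Omega_1$ and a nonempty closed convex subset $\C$ of it. The symbols $F$, $|\cdot|_z$ and $d$, and the balls $B(z,r)$, refer to $\Omega_1$. We write $\omega_1,\tau_1$ for $\omega_{\Omega_1},\tau_{\Omega_1}$. The new domain will be of the form $\{K<F\}$, where $K$ is convex and vanishes on $\C$. Its curvature will come from the concavity of $F$.

\subsection{The construction}\label{subsec:construction}

Let $k(t)=te^{-1/t}$ for $t>0$ and $k(t)=0$ for $t\leq0$. This function is smooth and convex, and $k'(t)=(1+1/t)e^{-1/t}$ for $t>0$.

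Let $p\in\Omega_1$, and let $E\subset\Omega_1$ be convex with $d(p,E)\geq1$. Denote by $\wt E\subset\wt\Omega_1$ the cone above $E$. For $\delta>0$, let $\A(p,E)$ be the interior of the set of $(\ell,\psi)\in V^*\times V^*$ such that
$$|\ell|_p\leq1,\qquad|\psi|_p\leq1,\qquad\ell\leq-\delta|\cdot|_p\ \text{ on }\wt E,\qquad\psi\geq\delta|\cdot|_p\ \text{ on }\wt\Omega_1.$$

\begin{lemma}\label{lem:cut}
There exist $\delta,M>0$, depending only on $n$, such that
$$M\int_{\A(p,E)}\psi(p)\,k\Big(\frac{\ell(p)}{\psi(p)}\Big)\,\mathrm d\ell\,\mathrm d\psi>1.$$
\end{lemma}

\begin{proof}
For some $r\in(0,1)$ depending only on $n$, the $|\cdot|_p$-ball of radius $r$ around $p$ misses $\wt E$. So there is a unit form $\ell_0$ with $\ell_0\leq0$ on $\wt E$ and $\ell_0(p)\geq r$. For small $\delta$, the set $\A(p,E)$ contains the product of the open balls of radius $\delta$ around $\frac12\ell_0-\frac r4\mathrm dF_p$ and $\frac12\mathrm dF_p$. On this product $\ell(p)\geq\delta$ and $\delta\leq\psi(p)\leq1$. Its volume is bounded below by Fact~\ref{fact:Benzecri}.
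\end{proof}

We fix these constants. Suppose we are given a subset $S$ of $\Omega_1$ and, for each $p\in S$, a convex set $E_p\supset\C$ with $d(p,E_p)\geq1$. Let $\A=\bigcup_{p\in S}\A(p,E_p)$ and define
\begin{equation}\label{eqn:K}
K(v)=M\int_{\A}\psi(v)\,k\Big(\frac{\ell(v)}{\psi(v)}\Big)\,\mathrm d\ell\,\mathrm d\psi,\qquad\wt\Omega=\{v\in\wt\Omega_1\mid K(v)<F(v)\}.
\end{equation}
The function $K:\wt\Omega_1\to[0,+\infty]$ is convex and homogeneous of degree one, because the integrand is. It vanishes on $\C$. Thus $\Omega=\PP(\wt\Omega)$ is convex, contains $\C$, and misses $S$ by Lemma~\ref{lem:cut}. Since $\SL^\pm(V)$ preserves Lebesgue measure, $\Omega$ is invariant under any automorphism of $\Omega_1$ preserving the family $(p,E_p)_{p\in S}$.

We say that $p\in S$ \emph{sees} $x\in\Omega_1$ if $\ell(x)>0$ for some $(\ell,\psi)\in\A(p,E_p)$. This implies
\begin{equation}\label{eqn:sees}
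x\notin E_p\qquad\text{and}\qquad\angle_p(c,x)\gtrsim1\ \text{ for all }c\in\C.
\end{equation}
For $z\in\Omega$, normalized as always by $F(z)=1$, set $s(z)=1-K(z)\in(0,1]$.

\begin{lemma}\label{lem:local}
Let $z\in\Omega$ and $T\geq1$. Suppose that every $p\in S$ which sees a point of $B(z,2)$ satisfies $d(p,z)\leq T$. Then:
\begin{enumerate}
\item $K$ is smooth above $B(z,2)$, and its first two derivatives at points of $B(z,2)$ are bounded for $|\cdot|_z$ in terms of $T$ and $n$;
\item $\Omega$ contains a ball $B(z,r)$ with $r\gtrsim s(z)/T^2$;
\item if $z\pm w\in\wt\Omega$, then $|w\bmod z|_z^2\lesssim s(z)$.
\end{enumerate}
In (2) and (3) the constants depend only on $n$.
\end{lemma}

\begin{proof}
(1) The pairs $(\ell,\psi)$ which contribute to $K$ on $B(z,2)$ satisfy $|\ell|_z,|\psi|_z\lesssim e^{2T}$. Moreover $\psi(x)\geq\delta|x|_p\gtrsim1$ for $x\in\Omega_1$. So we may differentiate under the integral.

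(2) Let $x\in B(z,2)$ with $K(x)\leq1$, and write $t=\ell(x)/\psi(x)\leq1/\delta$. The forms $\psi\pm\delta\ell$ are nonnegative on $\wt\Omega_1$, so $|\ell|_x,|\psi|_x\lesssim\psi(x)$. The differential of the integrand is $k'(t)\ell+(k(t)-tk'(t))\psi$, and its norm is $\lesssim\psi(x)k'(t)$.

Let $u=(4n+3)T$. For $t\geq1/u$ we have $k'(t)\leq2u^2k(t)$, and for $t\leq1/u$ we have $k'(t)\leq2ue^{-u}$. The integral of $\psi(x)$ over the pairs with $t>0$ is $\lesssim e^{2T(2n+1)}$. Hence
$$|\mathrm dK_x|_x\lesssim u^2K(x)+ue^{-T}\lesssim T^2.$$
Starting from $z$, one must therefore travel a distance $\gtrsim s(z)/T^2$ before $K$ reaches the value~$1$.

(3) For $|t|\leq1/2$, the vector $z+tw$ lies between $z/2$ and $3z/2$ for the order defined by $\wt\Omega_1$, and $w\wedge(z+tw)=w\wedge z$. So $-\mathrm d^2F_{z+tw}(w,w)\gtrsim|w\bmod z|_z^2$. For some $c>0$ depending only on $n$, we get
$$2K(z)\leq\sum_\pm K(z\pm w/2)<\sum_\pm F(z\pm w/2)\leq2-c\,|w\bmod z|_z^2.\qedhere$$
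\end{proof}

\subsection{Rounding does not change the exponent}

We now take $S=\{p\in\Omega_1\mid d(p,\C)=1\}$ and $E_p=\C$. The set $\Omega$ is then canonically attached to $(\Omega_1,\C)$. Being connected, it lies in the open $1$-neighborhood of $\C$.

\begin{proposition}\label{prop:rounding}
Suppose that $j_{\Omega_1}(\C)$ is $\beta$-regular, with $\beta\geq2$. Then $\Omega$ is a domain and $j_\Omega(\Omega)$ is $\beta$-regular. The maps $j_\Omega$ and $j_{\Omega_1}$ are at bounded distance on $\C$. The hypersurface $\partial\Omega\cap\Omega_1$ is $C^\infty$ with positive definite second fundamental form, and $\partial\Omega\cap\partial\Omega_1=\overline\C\cap\partial\Omega_1$.
\end{proposition}

\begin{proof}
Let $z\in\Omega$ and suppose that $p\in S$ sees $x\in B(z,2)$. Choose $c\in\C$ with $d(c,x)\leq3$. By \eqref{eqn:sees} and Lemma~\ref{lem:dictionary}.(4),
$$1\lesssim\angle_p(c,x)\lesssim\omega_1(p,c)\lesssim e^{-2d(p,c)/\beta}.$$
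So Lemma~\ref{lem:local} applies to all $z\in\Omega$ with the same $T$, and $\Omega$ is open. Let $\Phi=K-F$. By homogeneity, the Hessian of $\Phi$ at $x$ vanishes in the direction of $x$. Therefore
\begin{equation}\label{eqn:Hess}
\mathrm d^2\Phi_x(w,w)\asymp|w\bmod x|_x^2
\end{equation}
uniformly for $x$ in the $1$-neighborhood of $\Omega$. The lower bound comes from $F$ and the upper bound from Lemma~\ref{lem:local}.(1). Since $\Phi$ is convex and takes negative values, $\mathrm d\Phi\neq0$ on $\partial\Omega\cap\Omega_1$. This proves the assertion on $\partial\Omega\cap\Omega_1$. By Lemma~\ref{lem:dictionary}.(4), the balls $B(c,1)$ shrink to points as $c\in\C$ tends to $\partial\Omega_1$. This proves the assertion on $\partial\Omega\cap\partial\Omega_1$.

\smallskip
\noindent$\bullet$ \textbf{The order norms of $\Omega$.}
In the rest of the proof, $\|\cdot\|_z$ is the order norm of $\wt\Omega$, while $|\cdot|_z$ still refers to $\Omega_1$. Fix $z\in\Omega$ and write $s=s(z)$. The linear form $\nu_z=-\mathrm d\Phi_z$ has bounded norm for $|\cdot|_z$. By homogeneity and convexity, $\nu_z(z)=s$ and $\nu_z\geq-\Phi>0$ on $\wt\Omega$. We claim that
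\begin{equation}\label{eqn:norm}
\|w\|_z\asymp|w|_z+\frac{|w\bmod z|_z}{\sqrt s}+\frac{|\nu_z(w)|}s.
\end{equation}
Suppose $z\pm w\in\wt\Omega$. The first term is bounded since $\wt\Omega\subset\wt\Omega_1$, the second by Lemma~\ref{lem:local}.(3), and the third since $\nu_z(z\pm w)>0$. Conversely, if the three terms are small enough, then \eqref{eqn:Hess} gives
$$\Phi(z\pm w)\leq-s+|\nu_z(w)|+C\,|w\bmod z|_z^2<0.$$
This proves \eqref{eqn:norm}. Since $s=1$ on $\C$, the maps $j_\Omega$ and $j_{\Omega_1}$ are at bounded distance there.

Let $\chi=\nu_z+s\,\mathrm dF_z$. By \eqref{eqn:norm},
\begin{equation}\label{eqn:chi}
\frac{|\chi(w)|}s\lesssim\|w\|_z\ \text{ for all }w,\qquad\|w\|_z\lesssim|w|_z+\frac{|w\bmod z|_z}{\sqrt s}\ \text{ for }w\in\ker\chi.
\end{equation}
Let $z'$ be another point of $\Omega$, and write $s'=s(z')$ and $h=d(z,z')$. To bound $\omega_\Omega(z,z')$, we take $w$ with $\|w\|_{z'}\leq1$ and estimate the norm of
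$$w^\flat=w-\frac{\chi(w)}{\chi(z')}\,z'\in\ker\chi.$$
This vector depends only on $w$ modulo $z'$.

\smallskip
\noindent$\bullet$ \textbf{The case $h\leq1$.}
By Taylor's formula and \eqref{eqn:Hess},
\begin{equation}\label{eqn:Taylor}
\nu_z(z')=s'+\big(\Phi(z')-\Phi(z)-\mathrm d\Phi_z(z'-z)\big)\asymp s'+h^2.
\end{equation}
Let $N=s+s'+h^2$. Then $\chi(z')\asymp N$, and $\|z'\|_z\asymp N/s$ by \eqref{eqn:norm} and \eqref{eqn:chi}. Exchanging $z$ and $z'$, we obtain $\tau_\Omega(z,z')\asymp ss'/N^2$.

Modify $w$ modulo $z'$ so that $\mathrm dF_{z'}(w)=0$. Then $\|w\|_{z'}\leq2$, so $|w|_z\asymp|w|_{z'}\lesssim\sqrt{s'}$ and $|\nu_{z'}(w)|\lesssim s'$. Since $|\nu_z-\nu_{z'}|_z\lesssim h$, we get
$$|\chi(w)|\lesssim s'+(h+s)\sqrt{s'}\lesssim\sqrt{s'N}.$$
Hence the coefficient of $z'$ in $w^\flat$ has absolute value $\lesssim\sqrt{s'/N}$. It follows that $|w^\flat|_z\lesssim\sqrt{s'/s}$ and $|w^\flat\bmod z|_z\lesssim\sqrt{s'}$. By \eqref{eqn:chi} we have $\|w^\flat\|_z\lesssim\sqrt{s'/s}$. Lemma~\ref{lem:dictionary}.(2) now gives $\omega_\Omega(z,z')\lesssim\sqrt{ss'}/N$. Thus $\omega_\Omega^\beta\leq\omega_\Omega^2\lesssim\tau_\Omega$ on such pairs.

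\smallskip
\noindent$\bullet$ \textbf{The case $h\geq1$.}
We first check that $\chi(z')\asymp|z'|_z$. Only the lower bound needs proof. Work in the chart $\{\mathrm dF_z=1\}$. By \eqref{eqn:Taylor}, the value of $\nu_z$ at the point of $[z,z']$ at distance $1$ from $z$ is at least some uniform $c>0$. If $s\leq c$, then the affine function $\nu_z$ is nondecreasing along $[z,z']$, and so $\chi(z')\geq c$. If $s>c$, then $\chi(z')\geq s>c$.

By \eqref{eqn:norm} and \eqref{eqn:chi}, we deduce $\|z'\|_z\asymp|z'|_z/s$. Hence $\tau_\Omega(z,z')\asymp ss'\,\tau_1(z,z')$.

We have $|w\bmod z'|_{z'}\lesssim\sqrt{s'}$. By Lemma~\ref{lem:dictionary}.(2) for $\Omega_1$, we may modify $w$ modulo $z'$ so that $|w|_z\lesssim\sqrt{s'}\,\omega_1(z,z')\,|z'|_z$. Since $\chi(z')\asymp|z'|_z$, we have $|w^\flat|_z\lesssim|w|_z$, and so $\|w^\flat\|_z\lesssim|w|_z/\sqrt s$. Therefore $\omega_\Omega(z,z')\lesssim\sqrt{ss'}\,\omega_1(z,z')$.

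The $1$-neighborhood of $\C$ has $\beta$-regular image under $j_{\Omega_1}$, and $\beta\geq2$. We conclude that $\omega_\Omega^\beta\lesssim ss'\,\tau_1\asymp\tau_\Omega$ on these pairs too.
\end{proof}

\section{From Morse subsets to hyperbolic domains}\label{sec:Morse}

In this section we complete the proof of Theorem~\ref{thm:Morse}. Let $Y$ and $\OO$ be as in the statement. The next proposition plays the role of \cite[\S\,8]{DGK}, with uniform estimates in place of a cocompact action.

\begin{proposition}\label{prop:ambient}
There are a domain $\Omega_1$ and a closed convex subset $\C$ of it, both invariant under the stabilizer of $(Y,\OO)$, such that $\overline\C\cap\partial\Omega_1=\Lambda_Y$, the set $\C$ is the convex hull of $\Lambda_Y$ in $\Omega_1$, and $j_{\Omega_1}(\C)$ lies at finite Hausdorff distance from $Y$.
\end{proposition}

\begin{proof}
Choose a convex cone $\wt\OO$ above $\OO$. Let $L^*$ be the set of lifts of points of $\Lambda_Y^*$ which are positive on $\wt\OO$. Let $L$ be the set of lifts of points of $\Lambda_Y$ which lie in the closure of $\wt\OO$. Then $\varphi(v)\geq0$ for all $\varphi\in L^*$ and $v\in L$.

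By Lemma~\ref{lem:flags}.(3), for each $y\in Y$ there is a sum $\psi_y$ of two $y$-unit forms of $L^*$ such that $\psi_y\gtrsim|\cdot|_y$ on $L$. In particular
\begin{equation}\label{eqn:sum}
\Big|\sum_iv_i\Big|_y\asymp\sum_i|v_i|_y\qquad\text{for all }v_i\in L.
\end{equation}
Let $\wt\C$ be the convex cone of finite sums of elements of $L$ which are not all proportional, and let $\C=\PP(\wt\C)$. Then $\overline\C=\C\cup\Lambda_Y$. By transversality and compactness, for $c\in\wt\C$ the number
$$m_y(c)=\min_{\varphi\in L^*}\frac{\varphi(c)}{|\varphi|_y}$$
is positive.

Let $y,y'\in Y$. Some line passes uniformly close to $y'$. For one of its ends $\eta$, the point $y'$ is uniformly close to a ray from $y$ to $\eta$. Applying Lemma~\ref{lem:flags}.(1) to $\varphi_\eta\in L^*$ gives
\begin{equation}\label{eqn:growth}
|c|_{y'}\geq\frac{\varphi_\eta(c)}{|\varphi_\eta|_{y'}}\gtrsim\sigma_1(y',y)\,m_y(c).
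\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Centers.}
We call $y\in Y$ a \emph{center} of $c\in\wt\C$ if $m_y(c)\geq b\,|c|_y$, where $b>0$ is a small constant. By Lemma~\ref{lem:flags}.(3), every $y$ is a center of a sum of two elements of $L$. We claim that, for $b$ small enough, every $c\in\wt\C$ has a center.

By \eqref{eqn:growth}, the infimum of $|c|_y$ over $y\in Y$ is positive. Choose $y$ realizing it up to a factor $2$, and rescale $c$ so that $|c|_y=1$. Suppose that $|c-v|_y\leq\varepsilon\leq1$ for some $v\in L$. For $y'$ on a ray from $y$ towards $[v]$, Lemma~\ref{lem:flags}.(1) gives
$$|c|_{y'}\lesssim\sigma_1(y,y')^{-1}+\varepsilon\,\sigma_1(y',y).$$
Take $y'$ at a fixed large distance along the ray, and then $\varepsilon$ small. We get $|c|_{y'}<1/2$, a contradiction. So $c$ lies at distance at least $\varepsilon$ from $L$ for the norm $y$, with $\varepsilon$ independent of $c$.

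Write $c=\sum t_iv_i$ with $t_i>0$ and $y$-unit vectors $v_i\in L$. Then $\sum t_i\asymp1$ by \eqref{eqn:sum}. Let $\varphi_\eta\in L^*$ and $v_\eta\in L$ have norm one for $y$. By Lemma~\ref{lem:flags}.(2) and concavity,
$$\varepsilon\leq\sum_it_i\,|v_i-v_\eta|_y\lesssim\sum_it_i\,\varphi_\eta(v_i)^{1/\beta}\lesssim\varphi_\eta(c)^{1/\beta}.$$
This proves the claim.

\smallskip
\noindent$\bullet$ \textbf{The ambient domain.}
For a small $\kappa>0$ and $y\in Y$, let $U_y$ be the convex cone generated by the vectors $v+w$ with $v\in L$ and $|w|_y\leq\kappa|v|_y$. We choose $\kappa$ so that $\psi_y\gtrsim|\cdot|_y$ on $U_y$. The cone $U_y$ contains $c+w$ whenever $c\in\wt\C$ and $|w|_y\leq\kappa|c|_y$. Let $\wt\Omega_1$ be the interior of $\bigcap_{y\in Y}U_y$.

Let $y$ be a center of $c$. By \eqref{eqn:growth}, for all $w\in V$ and $y'\in Y$,
$$\frac{|w|_{y'}}{|c|_{y'}}\lesssim\frac{|w|_y}{|c|_y}.$$
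So $\wt\Omega_1$ contains the $y$-ball around $c$ of radius $a|c|_y$, for some uniform $a>0$. Thus $\Omega_1=\PP(\wt\Omega_1)$ is a domain containing $\C$. By Lemma~\ref{lem:adapted}, the point $j_{\Omega_1}([c])$ is uniformly close to $y$. Hence $j_{\Omega_1}(\C)$ and $Y$ are at finite Hausdorff distance.

Suppose that $[v_\eta]\in\Omega_1$ for some $\eta$, and take $c_k\in\wt\C$ tending to $v_\eta\in L$. The centers of the $c_k$ then remain bounded while $\varphi_\eta(c_k)\to0$, which is absurd. So $\C$ is closed in $\Omega_1$ and $\overline\C\cap\partial\Omega_1=\Lambda_Y$. Invariance is clear from the definitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Morse}]
Apply Proposition~\ref{prop:rounding} to the pair $(\Omega_1,\C)$ of Proposition~\ref{prop:ambient}. The resulting domain $\Omega$ is invariant and satisfies (2) and (3). It does not depend on $\beta$, and $j_\Omega(\Omega)$ is $\beta$-regular for every $\beta\geq2$ such that $Y$ is. Together with Corollary~\ref{cor:dictionary}, this gives (4). By Lemma~\ref{lem:dictionary}.(1), the set $j_\Omega(\Omega)$ is Morse and quasi-isometric to $(\Omega,d_\Omega)$, so (1) follows from Fact~\ref{fact:KLP}. The converse is Proposition~\ref{prop:converse}.
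\end{proof}

\section{Anosov and relatively Anosov groups}\label{sec:Anosov}

\begin{proof}[Proof of Theorem~\ref{thm:Anosov}]
The function $\mu_1-\mu_2$ grows linearly on $\Gamma$, and the Cayley graph contains a biinfinite geodesic. So $Y=\Gamma x_0$ is Morse. Its limit sets are $\Lambda_\Gamma$ and $\Lambda_\Gamma^*$ (see \cite[Fact\,2.7]{DGK}). Let $\OO$ be the invariant component. Under iteration of an element of infinite order, any point of $\OO$ converges to the attracting fixed point. Hence $\Lambda_\Gamma\subset\overline\OO$.

Theorem~\ref{thm:Morse} gives an invariant domain $\Omega$ satisfying (1) and (2), which is strictly convex with $C^1$ boundary. By Theorem~\ref{thm:Morse}.(3) and Lemma~\ref{lem:dictionary}.(1), the convex hull of $\Lambda_\Gamma$ lies in a bounded neighborhood of an orbit. So $\Gamma$ acts cocompactly on it.

Condition (i) says that $Y$ is $\beta$-regular, and therefore implies (iv). Clearly (iv) implies (ii) and (iii). Conversely, let $\Omega'$ be as in (ii) or (iii), and let $x\in j_{\Omega'}(\Omega')$. By Corollary~\ref{cor:dictionary}, one of the families $(x,\gamma x)_{\gamma\in\Gamma}$ and $(\gamma x,x)_{\gamma\in\Gamma}$ is $\beta$-regular. Either statement is equivalent to (i).
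\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
Applying (i) to the powers of an element shows that (i) implies $\beta\geq\beta_\Gamma$. In particular $\beta_\Gamma$ is finite. It is at least $2$ because $(\lambda_1-\lambda_2)(\gamma)+(\lambda_1-\lambda_2)(\gamma^{-1})\leq(\lambda_1-\lambda_n)(\gamma)$.

Lift $\Gamma$ to $\SL^\pm(V)$ and write it in block upper triangular form, with irreducible diagonal blocks. The block diagonal part $\pi$ is a semisimple representation with the same eigenvalues. It is $P_1$-Anosov by \cite[Prop.\,1.8]{GGKW}. By a theorem of Abels--Margulis--Soifer and Benoist \cite[Th.\,4.12]{GGKW}, there are a finite set $\mathcal F\subset\Gamma$ and $C>0$ with the following property: for any $\gamma\in\Gamma$ there exists $\gamma_0\in\mathcal F$ such that $|\mu_i(\pi(\gamma))-\lambda_i(\gamma\gamma_0)|\leq C$ for all $i$. So $\pi(\Gamma)$ satisfies (i) with $\beta=\beta_\Gamma$. This settles the semisimple case, and can be written
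$$\|\Lambda^2\pi(\gamma)\|\lesssim f(\gamma):=\|\pi(\gamma)\|^{2-1/\beta_\Gamma}\,\|\pi(\gamma)^{-1}\|^{-1/\beta_\Gamma}.$$

By Fact~\ref{fact:KLP}.(3), the functions $\|\pi(\cdot)\|$ and $f$ are multiplicative along geodesic words, up to a bounded factor at each cut. Write $\gamma$ as a geodesic word of length $|\gamma|$. In $\Lambda^2V$, split each letter into its block diagonal part and its strictly upper triangular part, and expand the product. Terms with $n^2$ or more strictly triangular factors vanish. Each remaining term is a product of boundedly many bounded factors and images of subwords under $\Lambda^2\pi$, so it has norm $\lesssim f(\gamma)$. Thus
$$\|\Lambda^2\gamma\|\lesssim q\,f(\gamma),\qquad\text{where }q=(1+|\gamma|)^{n^2}.$$
The same expansion in $V$ gives $\|\gamma^{-1}\|\lesssim q\,\|\pi(\gamma)^{-1}\|$, and we have $\|\pi(\gamma)\|\lesssim\|\gamma\|$. Combining these estimates,
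$$(\mu_1-\mu_n)(\gamma)\leq\beta_\Gamma\,(\mu_1-\mu_2)(\gamma)+O(\log(2+|\gamma|)).$$
Since $\mu_1-\mu_2$ grows linearly, (i) holds for all $\beta>\beta_\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
Suppose $\Gamma$ is relatively Morse and preserves a domain $\Omega_0$. The closure $Y$ of the image of the Gromov model is Morse. An orbit of $\Gamma$ accumulates on the whole Bowditch boundary, so Fact~\ref{fact:KLP}.(2) gives $\Lambda_Y\subset\partial\Omega_0$ and $\Lambda_Y^*\subset\partial\Omega_0^*$. We apply Theorem~\ref{thm:Morse} to the component $\OO$ containing $\Omega_0$.

Conversely, suppose $\Gamma$ preserves a Gromov hyperbolic domain $\Omega$. By Proposition~\ref{prop:converse} and its proof, the Gromov boundary of $\Omega$ is $\partial\Omega$, and the limit flags of $\Gamma$ are the tangent flags at the accumulation points of an orbit. Let $Z$ be the convex hull in $\Omega$ of these points. It is a proper geodesic hyperbolic space whose boundary is the Bowditch boundary. Each point of $Z$ lies in an ideal simplex with at most $n$ vertices. By thinness of triangles, it is uniformly close to an edge of that simplex. So $Z$ is a Gromov model, and $j_\Omega|_Z$ is the required embedding.
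\end{proof}

\section{Exponents of convexity for arbitrary groups}\label{sec:general}

We now prove Theorem~\ref{thm:general}. Let $\Gamma$ preserve a domain $\Omega_0$. Fix a closed ball $\mathcal B\subset\wt\Omega_0$ with center $o$, and a linear form $\psi$ with $\psi\asymp|\cdot|$ on $\wt\Omega_0$. Set $\psi_\gamma=\psi\circ\gamma^{-1}$. For $v\in\mathcal B$, all vectors close to $v$ lie in $\wt\Omega_0$, so $\psi(\gamma v)\asymp|\gamma v|\asymp\|\gamma\|$. Consequently
\begin{equation}\label{eqn:orbit}
\psi_\gamma(\gamma'v)\asymp\|\gamma^{-1}\gamma'\|\qquad\text{and}\qquad|\psi_\gamma|\asymp\psi_\gamma(o)\asymp\|\gamma^{-1}\|.
\end{equation}

\subsection{The inequality is necessary}

Suppose $\Omega_0$ is $\beta$-convex. Let $v,v'\in\mathcal B$, and let $x,x'$ be the points $[\gamma v],[\gamma'v']$ of the chart $\{\psi=1\}$. Write $t=\|\gamma^{-1}\gamma'\|/(\|\gamma^{-1}\|\|\gamma'\|)$. By \eqref{eqn:orbit},
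$$\frac{\psi_\gamma(x')}{|\psi_\gamma|}\asymp t\qquad\text{and}\qquad\frac{\psi_\gamma(x)}{|\psi_\gamma|}\asymp\frac1{\|\gamma^{-1}\|\|\gamma\|}\leq t.$$
Since $\ker\psi_\gamma$ misses $\wt\Omega_0$, the midpoint of $[x,x']$ lies at distance $\lesssim t$ from $\partial\Omega_0$. So $|x-x'|^\beta\lesssim t$. The maximum of $|x-x'|$ over $v,v'\in\mathcal B$ is comparable to $\|\gamma\wedge\gamma'\|/(\|\gamma\|\|\gamma'\|)$, because $\mathcal B$ spans $V$. This proves Theorem~\ref{thm:general}.(1).

\subsection{An ambient domain}

Assume from now on that \eqref{eqn:T} holds.

\begin{lemma}\label{lem:ambient-general}
There are a $\Gamma$-invariant domain $\Omega_1$ and a $\Gamma$-invariant closed convex subset $\C$ of it, containing $o$, such that $\omega_1(o,c)^\beta\lesssim\tau_1(o,c)$ for all $c\in\C$.
\end{lemma}

\begin{proof}
For $A>0$, let $P_A$ be the set of $c\in V$ such that, for all $\gamma\in\Gamma$, we have $\psi_\gamma(c)\geq0$ and
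\begin{equation}\label{eqn:P}
\frac{|\gamma o\wedge c|}{\|\gamma\|}\leq A\,\Big(\frac{\psi_\gamma(c)}{\|\gamma^{-1}\|}\Big)^{1/\beta}\,\psi(c)^{1-1/\beta}.
\end{equation}
The left-hand side is a seminorm and the right-hand side is concave, so $P_A$ is a closed convex cone. Taking $\gamma=1$ shows that $|c|\lesssim\psi(c)$ on it. Let $Q_A=\bigcap_\gamma\gamma P_A$. By \eqref{eqn:T} and \eqref{eqn:orbit}, we can fix $A$ such that $\Gamma\mathcal B\subset P_A$, and hence $\Gamma\mathcal B\subset Q_A$. Let $\wt\Omega_1$ be the interior of $Q_{3A}$, and let $\C=\PP(Q_A)\cap\Omega_1$.

Consider a point $c$ of $\C$ in the chart $\{\psi=1\}$, and let $t=\inf_\gamma\psi_\gamma(c)/\psi_\gamma(o)$. Apart from sign conditions, $Q_A$ is defined by inequalities $N\leq AH$, where $N$ is a seminorm and $H$ is a multiple of a weighted geometric mean of two of the forms $\psi_\gamma$. Both $c$ and $to$ satisfy them. By the choice of $t$, we have $H(to)\leq H(c)\leq2H(c-to/2)$. Therefore
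$$N(c-to/2)\leq\tfrac32A\,H(c)\leq3A\,H(c-to/2).$$
So $c-to/2\in Q_{3A}$. Adding $t\mathcal B/2$, we see that $\mathrm{dist}(c,\partial\Omega_1)\gtrsim t$.

On the other hand, let $[c-w,c+w]$ be a segment of $\overline{\Omega_1}$ in the chart. For any $\gamma$ we have $\psi_\gamma(c\pm w)\leq2\psi_\gamma(c)$. By \eqref{eqn:P}, both endpoints make an angle $\lesssim(\psi_\gamma(c)/\psi_\gamma(o))^{1/\beta}$ with $\gamma o$. Hence $|w|^\beta\lesssim t$. We conclude by Lemma~\ref{lem:dictionary}.(3).
\end{proof}

\subsection{Rounding with a logarithmic margin}

Proposition~\ref{prop:rounding} does not apply, since we only control pairs whose first point lies on the orbit. Instead we let the neighborhood of $\C$ widen slowly away from the orbit. With the notation of Section~\ref{sec:rounding}, set
$$D(x)=d(x,\Gamma o),\qquad r(x)=1+\log(1+D(x)),\qquad S=\{p\in\Omega_1\mid d(p,\C)=r(p)\}.$$
For $p\in S$, let $E_p$ be the closed $(r(p)-1)$-neighborhood of $\C$. It is convex by \cite[(18.12)]{Bu}. Formula \eqref{eqn:K} defines a $\Gamma$-invariant convex set $\Omega$. Since $\Omega$ contains $\C$ and misses $S$, we have $d(z,\C)<r(z)$ for all $z\in\Omega$.

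\begin{lemma}
For any $z\in\Omega$, the assumption of Lemma~\ref{lem:local} holds with $T\asymp1+D(z)$.
\end{lemma}

\begin{proof}
Suppose $p\in S$ sees $x\in B(z,2)$. Then $x\notin E_p$, so $r(p)-1<d(x,\C)<r(z)+2$. This gives $1+D(p)\leq e^3(1+D(z))$. Choose $\gamma,\gamma'\in\Gamma$ with $d(p,\gamma o)\leq D(p)+1$ and $d(z,\gamma'o)\leq D(z)+1$. By \eqref{eqn:sees}, Lemma~\ref{lem:dictionary}.(4) and Lemma~\ref{lem:ambient-general},
$$1\lesssim\angle_p(\gamma'o,x)\lesssim e^{2D(z)+2D(p)}\,\omega_1(\gamma o,\gamma'o)\lesssim e^{2D(z)+2D(p)-2d(\gamma o,\gamma'o)/\beta}.$$
So $d(\gamma o,\gamma'o)\lesssim1+D(z)$, and the same bound follows for $d(p,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}.(2)]
By Lemma~\ref{lem:local}.(2), the set $\Omega$ is open, hence a domain. Let $z\in\Omega$, and write $s=s(z)$, $\omega_1=\omega_1(o,z)$, $\tau_1=\tau_1(o,z)$ and $R=1+d(o,z)$. Note that $R\geq1+D(z)$ and $\tau_1\asymp e^{-2R}$.

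Work in a fixed affine chart where $\Omega_1$ is bounded. By Lemmas \ref{lem:local}.(3) and~\ref{lem:dictionary}.(2), a segment of $\Omega$ with midpoint $z$ has length $l\lesssim\sqrt s\,\omega_1$. By Lemmas \ref{lem:local}.(2) and~\ref{lem:dictionary}.(3), we have $\mathrm{dist}(z,\partial\Omega)\gtrsim s\,\tau_1/R^2$. Since $z$ lies within distance $r(z)$ of $\C$, Lemma~\ref{lem:ambient-general} gives
$$\omega_1^\beta\lesssim e^{(2\beta+2)r(z)}\,\tau_1\lesssim R^{2\beta+2}\,\tau_1.$$
Let $\beta'>\beta$. Since $\beta'\geq2$ and $\tau_1$ decays exponentially in $R$, we obtain
$$l^{\beta'}\lesssim s\,\big(R^{2\beta+2}\tau_1\big)^{\beta'/\beta}\lesssim\frac{s\,\tau_1}{R^2}\lesssim\mathrm{dist}(z,\partial\Omega),$$
with constants depending on $\beta'$ but not on $z$. Thus $\Omega$ is $\beta'$-convex.
\end{proof}

\end{document}
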